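\documentclass[12pt]{amsart}

\usepackage{enumerate,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\1}{\vec{1}}

\begin{document}

\title[A quantitative Rado--Horn theorem]{A quantitative Rado--Horn theorem and optimal bounds in Weaver and Feichtinger Conjectures for localized frames}
\author{Claude}
\date{Autonomous unpublished manuscript}


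\begin{abstract}
We prove that $n$ unit vectors with Bessel bound $B<r$ can be partitioned into $r$ sets with lower Riesz bounds at least a fixed power of $1/n$, and that a power loss cannot be avoided when $B$ is close to $r$. For rapidly localized frames the loss disappears. For such frames the Feichtinger conjecture holds with $\lfloor B\rfloor+1$ Riesz sequences, and Weaver's conjecture $KS_2$ holds for every $\eta>2$. Both thresholds are optimal.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks how close the solution \cite{MSS} of the Kadison--Singer problem \cite{KS} can be brought to the limits set by linear algebra. We work with two equivalent forms of that problem, the conjecture $KS_2$ of Weaver \cite{We} and the Feichtinger conjecture \cite{CCLV, Gr}. Recall that a family $\{v_i\}$ in a Hilbert space has \emph{Bessel bound} $B$ if $\sum_i|\lan f,v_i\ran|^2\le B\|f\|^2$ for all $f$. It has \emph{lower Riesz bound} $\lambda$ if $\|\sum_i a_iv_i\|^2\ge\lambda\sum_i|a_i|^2$ for all finitely supported scalars. A Bessel family with a positive lower Riesz bound is a \emph{Riesz sequence}. Our starting point is the following result of \cite{BCMS}.

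\begin{theorem}[Bownik--Casazza--Marcus--Speegle]\label{thm:old}
\leavevmode
\begin{enumerate}[(i)]
\item For every $\eta>4$ there is $\theta>0$ such that any family of vectors of norm at most $1$ with Bessel bound $\eta$ splits into two families with Bessel bound $\eta-\theta$.
\item Any family of unit vectors with Bessel bound $B$ splits into $O(B)$ Riesz sequences with a universal lower bound.
\end{enumerate}
\end{theorem}

Leake and Ravichandran \cite{LR} paved positive contractions with diagonal below $(1-1/r)^2$ by $r$ blocks. In the setting of (ii), this gives $r$ Riesz sequences when $B<r^2/(2r-1)$, that is, about $2B$ of them. The recent proofs of Kadison--Singer in \cite{AS, EJ, Ka} give larger constants.

Linear algebra suggests half of these values. By the Rado--Horn theorem \cite{Ho, Ra}, unit vectors with Bessel bound $B\le r$ split into $r$ linearly independent sets; see \cite{CCLV}. The corresponding value in (i) is $\eta=2$. The Rado--Horn theorem says nothing about Riesz bounds, and at the endpoints $B=r$ and $\eta=2$ there are no uniform ones \cite{CEKP, CFMT}. We study the whole range $B<r$. For an integer $r\ge2$ and $0<\delta<1$, put
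\begin{equation}\label{kappa}
\kappa=\kappa(r,\delta)=\frac{32}{\delta}\log\Big(1+\frac{128r}{\delta^2}\Big).
\end{equation}

\begin{theorem}\label{thm:poly}
Let $v_1,\dots,v_n$ be unit vectors with Bessel bound $(1-\delta)r$. Then $[n]=\{1,\dots,n\}$ has a partition $\{I_1,\dots,I_r\}$ such that each $\{v_i\}_{i\in I_c}$ has lower Riesz bound $(en)^{-\kappa}$.
\end{theorem}

A power of $n$ is the correct form of such a theorem.

\begin{theorem}\label{thm:lower}
Let $r\ge2$ and $r-\frac1{2r+1}<B<r$. There are constants $C_0,c_0>0$ with the following property. For every $n$ there exist $n$ unit vectors with Bessel bound $B$ such that, in every partition into $r$ sets, some set has optimal lower Riesz bound at most $C_0n^{-c_0}$.
\end{theorem}

Our proof of Theorem \ref{thm:poly} shows that only a local count of the vectors matters. Call a family $\{v_i\}_{i\in I}$ \emph{rapidly localized} if $I$ carries a metric $d$ such that, for some $D$ and every $s$,
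\[
\sup_{i\in I,\ R>0}\frac{\#\{j:d(i,j)\le R\}}{(1+R)^D}<\infty
\quad\text{and}\quad
\sup_{i,j\in I}\,(1+d(i,j))^s|\lan v_i,v_j\ran|<\infty .
\]
Gr\"ochenig \cite{Gr} proved the Feichtinger conjecture for localized frames, without a sharp count of the pieces. For rapidly localized families we obtain the optimal form of both parts of Theorem \ref{thm:old}.

\begin{theorem}\label{thm:local}
\leavevmode
\begin{enumerate}[(i)]
\item Let $\eta>2$. A rapidly localized family of vectors of norm at most $1$ with Bessel bound $\eta$ splits into two families with Bessel bounds strictly less than $\eta$.
\item Let $B<r$. A rapidly localized family of unit vectors with Bessel bound $B$ is a union of $r$ Riesz sequences.
\end{enumerate}
\end{theorem}

Neither threshold can be moved. For $\eta<2$ and large $m$, an equal norm tight frame of $2m-1$ vectors in $\C^m$ with bound $\eta$ violates (i), because one of the two parts fails to span. For $B>r$ and large $m$, a unit norm tight frame of $rm+1$ vectors in $\C^m$ violates (ii). By Theorem \ref{thm:lower}, localization cannot simply be dropped.

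Theorem \ref{thm:local} and its proof apply to every Gabor system with a Schwartz window and to every system of exponentials on an open set of finite measure. No structure is assumed on the set of nodes or frequencies. For the related problem of finding a single Riesz sequence of nearly critical density, see \cite{BV}.

We do not determine the largest $B$ for which $r$ parts give a dimension-free bound for \emph{all} families. We also do not match the exponents in Theorems \ref{thm:poly} and \ref{thm:lower}.

\subsection{Review of the barrier method}

Let $H$ be the Gram matrix of $v_1,\dots,v_n$ and let $Z=\operatorname{diag}(z_1,\dots,z_n)$. The method of \cite{MSS}, in the form given in \cite{LR}, reduces the search for a partition to a root estimate for
\[
\Big(\prod_{i=1}^n\partial_i^{\,r-1}\Big)p,\qquad p(z)=\det(H+Z)^r .
\]
In \cite{BCMS, LR, MSS} the operators are applied one at a time, and barrier functions are kept from growing. The reference point is chosen so that the barrier functions of $p$ itself are small enough. This requirement costs the factor of two described above.

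We start from a different polynomial. We first apply, in every variable, an operator $\T_i$ that multiplies each coefficient by a number in a fixed range $[\beta,\beta+r]$. Replacing $\T_i$ by $\partial_i^{\,r-1}$ then turns out to need only an arbitrarily small amount of slack. The difficulty moves to finding a reference point for the new polynomial. We take the minimizer of a convex function of the kind used in Gurvits' capacity method \cite{Gu}. We bound it by a level set iteration in the style of De Giorgi and Stampacchia \cite{KSt}. The outcome is our main technical theorem.

\begin{theorem}\label{thm:tech}
Let $v_i,\psi_i$, $i\in[n]$, be vectors with $\lan v_i,\psi_i\ran=1$ and $\|\psi_i\|\le A$. Suppose that for every $x\in[n]$ there is a weight $\omega=\omega^x\in[1,\infty)^n$ with $\omega_x=1$ such that
\begin{equation}\label{weight}
\sum_{j=1}^n\omega_j|\lan v_j,\psi_i\ran|^2\le(1-\delta)r\,\omega_i\quad\text{for all }i,
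\qquad\text{and}\qquad
\sum_{j=1}^n\omega_j^{-1/\kappa}\le K .
\end{equation}
Then $[n]$ has a partition $\{I_1,\dots,I_r\}$ such that each $\{v_i\}_{i\in I_c}$ has lower Riesz bound $A^{-2}(eK)^{-\kappa}$.
\end{theorem}

\subsection{Organization}
Section \ref{sec:stable} collects the facts on stable polynomials that we need. Section \ref{sec:apply} introduces the operators $\T_i$ and compares them with evaluation and with differentiation. Theorem \ref{thm:tech} is proved in Section \ref{sec:proof}. Section \ref{sec:poly} contains the proofs of Theorems \ref{thm:poly} and \ref{thm:lower}. Section \ref{sec:local} proves Theorem \ref{thm:local} and gives the applications to Gabor and Fourier frames.

\section{Stable polynomials and properties}\label{sec:stable}

A polynomial is \emph{stable} if it does not vanish when all of its variables lie in the open upper half-plane. It is \emph{real stable} if, in addition, its coefficients are real. The polynomial $\det(H+Z)$ is real stable for Hermitian $H$. Stability is preserved by products. Unless the result is zero, it is also preserved by differentiation and by fixing a variable at a point of the closed upper half-plane; see \cite{Wa}. If $f$ is stable, factoring in one variable shows that $\Im(\partial_if/f)\le0$ whenever all variables lie in the upper half-plane.

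The following is an open version of the definition in \cite{MSS}.

\begin{definition}
A point $z\in\R^n$ is \emph{above the roots} of $f$ if, for some $\rho>0$, we have $f>0$ on the orthant $z-\rho\1+[0,\infty)^n$. At such a point we write
\[
\Phi^j_f(z)=\frac{\partial_jf(z)}{f(z)}
\qquad\text{and}\qquad
\mu^j_f(z)=r-z_j\Phi^j_f(z).
\]
\end{definition}

In the next two lemmas we fix an index $i$ and write $z=(t,y)$, where $t=z_i$. The polynomial $f$ is real stable of degree $r$ in $t$, and $c(y)$ is its coefficient of $t^r$. Note that $c$ is real stable, being a multiple of $\partial_i^rf$.

\begin{lemma}\label{lem:lead}
If $(t,y)$ is above the roots of $f$, then $y$ is above the roots of $c$.
\end{lemma}

\begin{proof}
Take $\rho$ as in the definition and let $y'\ge y-\frac\rho2\1$. For $R>\max(t,0)$, the polynomial $u\mapsto R^{-r}f(R,y'+u\1)$ is real-rooted and positive on $[-\rho/2,\infty)$. So it has no zeros in the disc $|u|<\rho/2$. As $R\to\infty$ it converges to $c(y'+u\1)$, which is not identically zero since $c$ is stable. Hurwitz's theorem gives $c(y')\ne0$, and hence $c(y')>0$.
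\end{proof}

The second lemma is the partial fraction expansion behind the monotonicity of barrier functions in \cite{MSS}.

\begin{lemma}\label{lem:pole}
Let $y$ be real with $c(y)\neq0$. Write $f(t,y)=c(y)\prod_{l=1}^r(t+s_l)$, where the $s_l$ are real, and put $f_l(t)=f(t,y)/(t+s_l)$. For every $j\ne i$ there are $a\in\R$ and $b_1,\dots,b_r\ge0$ such that
\begin{equation}\label{pole}
\partial_jf(t,y)=a f(t,y)+\sum_{l=1}^rb_lf_l(t)\qquad\text{for all }t .
\end{equation}
In particular, $S(y)=s_1+\dots+s_r$ satisfies $\partial_jS\ge0$ wherever $c\neq 0$.
\end{lemma}

\begin{proof}
For $\Im t>0$, the polynomial $u\mapsto f(t,y+ue_j)$ is stable and does not vanish at $0$. Hence the real rational function $t\mapsto\partial_jf(t,y)/f(t,y)$ maps the upper half-plane into the closed lower half-plane. It is bounded at infinity. So its poles are simple and have nonnegative residues, which is \eqref{pole}. Comparing the coefficients of $t^r$ and $t^{r-1}$ gives $\partial_jc=ac$ and $\partial_j(cS)=acS+c\sum_lb_l$. Thus $\partial_jS=\sum_lb_l$.
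\end{proof}

Lastly, we need the interlacing property of pavings from \cite{LR}, which rests on \cite{MSS}. We write $M_I$ for the principal submatrix of $M$ indexed by $I$.

\begin{theorem}[Leake--Ravichandran]\label{thm:LR}
Let $M$ be an $n\times n$ Hermitian matrix. The polynomial $\sum\prod_{c=1}^r\det(t\bI-M_{I_c})$, summed over all ordered partitions $(I_1,\dots,I_r)$ of $[n]$ with empty parts allowed, is real-rooted. For some partition, all eigenvalues of all the $M_{I_c}$ are at most its largest root.
\end{theorem}

\section{Application to polynomials}\label{sec:apply}

Fix $0<\gamma\le1$ and put
\[
\beta=\gamma^2/8,\qquad \Lambda=1+1/\beta,\qquad \T_i=\beta+r-z_i\partial_i .
\]
The operator $\T_i$ multiplies a monomial containing $z_i^{\,r-N}$, $0\le N\le r$, by $\beta+N$. In particular, it does not change the degree in any variable. As before, $z=(t,y)$ with $t=z_i$, and $f$ is real stable of degree $r$ in $t$.

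\begin{lemma}\label{lem:Tstable}
The polynomial $\T_if$ is real stable.
\end{lemma}

\begin{proof}
The substitution $g(w,y)=w^rf(-1/w,y)$ preserves stability in both directions, and it turns $\T_i$ into $\beta+w\partial_w$. We have $\beta g+w\partial_wg=wg\,(\beta/w+\partial_wg/g)$. When all variables lie in the upper half-plane, the last factor has negative imaginary part.
\end{proof}

The next lemma says that, for the barrier functions in the other variables, $\T_i$ acts like a change of the $i$th coordinate that depends on the root. Put
\[
\varphi(u)=\frac{\beta+u}{1+\beta+u}.
\]

\begin{lemma}\label{lem:formula}
Let $z=(t,y)$ be above the roots of $\T_if$, with $t>0$. Then $c(y)>0$. In the notation of Lemma \ref{lem:pole}, we have $t+s_l>0$ for all $l$. Put
\[
x_l=\frac{s_l}{t+s_l}<1,\qquad X=\sum_lx_l,\qquad X_l=X-x_l .
\]
Then $\beta+X>0$ and $s_l+t\varphi(X_l)>0$ for all $l$. Moreover,
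\begin{align}
\mu^i_{\T_if}(z)&=X+\frac{X-\sum_lx_l^2}{\beta+X},\label{own}\\
\Phi^j_{\T_if}(z)&=a+\sum_l\frac{b_l}{s_l+t\varphi(X_l)}\qquad\text{for } j\ne i.\label{other}
\end{align}
\end{lemma}

\begin{proof}
The leading coefficient of $\T_if$ is $\beta c$, so $c(y)>0$ by Lemma \ref{lem:lead}. For real $u>\max_l(-s_l)$,
\begin{equation}\label{ratio}
\frac{\T_if(u,y)}{f(u,y)}=\beta+\sum_l\frac{s_l}{u+s_l}.
\end{equation}
Suppose that $u_0=\max_l(-s_l)\ge t$. Then \eqref{ratio} tends to $-\infty$ as $u\downarrow u_0$, and to $\beta$ as $u\to\infty$. So $\T_if(\cdot,y)$ has a zero to the right of $t$, a contradiction. Hence $t+s_l>0$ for all $l$, and \eqref{ratio} at $u=t$ gives $\beta+X>0$.

Logarithmic differentiation of \eqref{ratio} gives \eqref{own}, since $-t\,dx_l/dt=x_l(1-x_l)$. Next, $\T_if_l=(1+\beta+X_l)f_l$, and $1+\beta+X_l>\beta+X>0$. Thus
\[
\frac{\T_if}{\T_if_l}=\frac{(t+s_l)(\beta+X)}{1+\beta+X_l}=s_l+t\varphi(X_l),
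\]
and this number is positive. Applying $\T_i$ to \eqref{pole} gives \eqref{other}.
\end{proof}

We use this formula in two ways. First, $\T_i$ is no worse than a bounded change of the reference point.

\begin{lemma}\label{lem:dom}
Assume that $f$ has nonnegative coefficients, and let $(t,y)\in(0,\infty)^n$. Then
\[
\Phi^j_{\T_if}(t,y)\le\Phi^j_f(t/\Lambda,y)\qquad\text{for all } j\neq i.
\]
\end{lemma}

\begin{proof}
Here $s_l\ge0$ for all $l$, so $\varphi(X_l)\ge\varphi(0)=1/\Lambda$. By \eqref{pole}, $\Phi_f^j(t/\Lambda,y)=a+\sum_lb_l/(s_l+t/\Lambda)$. Now compare with \eqref{other}.
\end{proof}

Second, $\T_i$ can be replaced by $\partial_i^{\,r-1}$ as soon as $\mu^i$ exceeds $1$ by $\gamma$. The $i$th coordinate can then be moved to a negative value.

\begin{lemma}\label{lem:hard}
Let $z=(t,y)$ be above the roots of $\T_if$, with $t>0$ and $\mu^i_{\T_if}(z)\ge1+\gamma$. Let $0<\ve\le\gamma^2t/(16r)$ and $g=\partial_i^{\,r-1}f$. Then $(-\ve,y)$ is above the roots of $g$, and
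\[
\Phi^j_g(-\ve,y)\le\Phi^j_{\T_if}(t,y)\qquad\text{for all } j\ne i .
\]
\end{lemma}

\begin{proof}
We first show that $X_l\ge\gamma/2$ for every $l$. Suppose that $X_l<\gamma/2$ for some $l$. If $X\le\gamma/2$, then \eqref{own} is less than $1+\gamma/2$. If $X>\gamma/2$, then $1>x_l>X-\gamma/2>0$. So $1-X+\gamma>0$ and
\[
X-\sum_kx_k^2\le X-(X-\gamma/2)^2<X(1-X+\gamma).
\]
In this case \eqref{own} is less than $X+(1-X+\gamma)=1+\gamma$. Both cases contradict the hypothesis.

The function
\[
u-\varphi(u)=\frac{u^2+\beta u-\beta}{1+\beta+u}=u-1+\frac1{1+\beta+u}
\]
increases for $u\ge0$, and it is at least $\gamma^2/16$ at $u=\gamma/2$. Also $s_k=tx_k/(1-x_k)\ge tx_k$ for every $k$. Hence, for every $l$,
\begin{equation}\label{key}
S(y)-r\ve\ge s_l+tX_l-\frac{\gamma^2t}{16}\ge s_l+t\varphi(X_l)>0 .
\end{equation}

We have $g(u,y)=(r-1)!\,c(y)(ru+S(y))$. By Lemma \ref{lem:lead}, $c$ is positive on an orthant containing $y$ in its interior. On this orthant $S$ is continuous, and it is nondecreasing in each variable by Lemma \ref{lem:pole}. So \eqref{key} shows that $(-\ve,y)$ is above the roots of $g$. Finally, applying $\partial_i^{\,r-1}$ to \eqref{pole} gives
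\[
\Phi^j_g(-\ve,y)=a+\sum_l\frac{b_l}{S(y)-r\ve}.
\]
By \eqref{key}, this is at most \eqref{other}.
\end{proof}

\section{Proof of Theorem \ref{thm:tech}}\label{sec:proof}

Replacing $v_i$ by $Av_i$ and $\psi_i$ by $\psi_i/A$, we may assume that $A=1$. We may also assume that the Hilbert space is finite dimensional. We use Section \ref{sec:apply} with $\gamma=\delta/4$, and we put
\[
L=\log(1+r/\beta).
\]
Then $\log\Lambda\le L$ and $\kappa=8L/\gamma$.

Let $H$ be the Gram matrix of the $v_i$ and let $p(z)=\det(H+Z)^r$. For $J\subset[n]$, put $p_J=(\prod_{i\in J}\T_i)p$. These polynomials are real stable, have nonnegative coefficients, and have degree $r$ in each variable.

It is convenient to use the variables $w_i=1/z_i$ as well. Write
\[
P(w)=\det\Big(\bI+\sum_iw_iv_iv_i^*\Big)^r=\sum_{N\in\{0,\dots,r\}^n}c_Nw^N,
\qquad
P_J(w)=\sum_Nc_Nw^N\prod_{i\in J}(\beta+N_i),
\]
where $c_N\ge0$. Then $p_J(z)=(z_1\cdots z_n)^rP_J(w)$, and so
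\begin{equation}\label{mu}
\mu^j_{p_J}(z)=w_j\frac{\partial}{\partial w_j}\log P_J(w).
\end{equation}

\subsection{Choice of the reference point}
On $[1,\infty)^n$ consider the function
\[
\Psi(w)=\log P_{[n]}(w)-(1+\gamma)\sum_i\log w_i .
\]
The next lemma estimates the effect of truncating $w$. The error term counts only the large coordinates.

\begin{lemma}\label{lem:trunc}
Let $\omega\in[1,\infty)^n$ satisfy the first condition in \eqref{weight}. Let $\tau\ge0$ and $w\in[1,\infty)^n$. Put
\[
W=\{i:w_i>e^\tau\omega_i\},\qquad w_i'=\min(w_i,\Lambda e^\tau\omega_i).
\]
Then
\[
\Psi(w)-\Psi(w')\ge\gamma\sum_i\log\frac{w_i}{w_i'}-L\,|W| .
\]
\end{lemma}

\begin{proof}
Let $J=[n]\setminus W$, and fix $j$ with $w_j'<w_j$. Then $j\in W$ and $w'_j=\Lambda e^\tau\omega_j$. Define $\tilde w_i=\Lambda w_i'$ for $i\in J$ and $\tilde w_i=w_i'$ for $i\in W$. Then $\tilde w_i\le\Lambda e^\tau\omega_i$ for all $i$, with equality for $i=j$. Applying Lemma \ref{lem:dom} once for each $i\in J$, we get
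\[
\mu^j_{p_J}(1/w')\ge\mu^j_p(1/\tilde w)=r\,w_j'\lan Y^{-1}v_j,v_j\ran,
\qquad\text{where } Y=\bI+\sum_i\tilde w_iv_iv_i^* .
\]
By the Cauchy--Schwarz inequality, $1=|\lan v_j,\psi_j\ran|^2\le\lan Y^{-1}v_j,v_j\ran\lan Y\psi_j,\psi_j\ran$. By \eqref{weight}, $\lan Y\psi_j,\psi_j\ran\le1+(1-\delta)rw_j'$. Since $w_j'\ge\Lambda\ge2/\delta$, it follows that
\[
\mu^j_{p_J}(1/w')\ge\frac1{1-\delta/2}\ge1+2\gamma .
\]

The function $\log P_J$ is convex in the variables $\log w_i$, because $P_J$ has nonnegative coefficients. Using its tangent plane at $w'$ and \eqref{mu}, we obtain
\[
\log P_J(w)\ge\log P_J(w')+(1+2\gamma)\sum_i\log\frac{w_i}{w_i'} .
\]
Finally, $\beta^{|W|}P_J\le P_{[n]}\le(\beta+r)^{|W|}P_J$ coefficient by coefficient. Combining the last two facts proves the lemma.
\end{proof}

\begin{proposition}\label{prop:point}
There is $w\in[1,\infty)^n$ such that $\max_iw_i\le e^{\kappa/2}K^\kappa$ and $\mu^j_{p_{[n]}}(1/w)\ge1+\gamma$ for all $j$.
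\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:trunc} with $\tau=0$ and a fixed $\omega$. As $w'$ stays in a compact set, $\Psi(w)\to\infty$ when $\max_iw_i\to\infty$. So $\Psi$ has a minimizer $w$ on $[1,\infty)^n$. All partial derivatives of $\Psi$ at $w$ are nonnegative. By \eqref{mu}, this is the required bound on $\mu^j$.

Let $M=w_x$ be the largest coordinate of $w$, and take $\omega=\omega^x$. Put
\[
h_i=\log(w_i/\omega_i),\qquad \mathcal N(\tau)=\#\{i:h_i>\tau\},\qquad \Delta=4L/\gamma=\kappa/2 .
\]
Since $\Psi(w)\le\Psi(w')$, Lemma \ref{lem:trunc} gives, for every $\tau\ge0$,
\[
\gamma\sum_i(h_i-\tau-\log\Lambda)_+\le L\,\mathcal N(\tau).
\]
Each $i$ with $h_i>\tau+\Delta$ contributes at least $\gamma(\Delta-L)\ge3L$ to the left side. Hence
\begin{equation}\label{decay}
\mathcal N(\tau)\ge e\,\mathcal N(\tau+\Delta)\qquad\text{for all }\tau\ge0 .
\end{equation}

Let $k\ge0$ be an integer with $k\Delta<\log M$, and let $0\le\tau<\log M-k\Delta$. Since $h_x=\log M$, we have $\mathcal N(\tau+k\Delta)\ge1$, and \eqref{decay} gives $\mathcal N(\tau)\ge e^k$. On the other hand, $h_i>\tau$ implies $\omega_i<Me^{-\tau}$. So the second condition in \eqref{weight} gives $\mathcal N(\tau)\le K(Me^{-\tau})^{1/\kappa}$. Letting $\tau$ increase to $\log M-k\Delta$, we get $e^k\le Ke^{k/2}$, that is, $k\le2\log K$. Therefore $\log M\le(2\log K+1)\Delta$, as claimed.
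\end{proof}

\subsection{Construction of the partition}
Take $w$ from Proposition \ref{prop:point}, and put $\ve=(eK)^{-\kappa}$. Since $\gamma^2/(16r)=\beta/(2r)\ge e^{-L}/2\ge e^{-\kappa/2}$, we have
\[
\ve\le\frac{\gamma^2}{16r\,w_i}\qquad\text{for all } i.
\]
For $0\le k\le n$, define
\[
Q_k=\Big(\prod_{i\le k}\partial_i^{\,r-1}\Big)\Big(\prod_{i>k}\T_i\Big)p,
\qquad
z^{k}=(-\ve,\dots,-\ve,1/w_{k+1},\dots,1/w_n).
\]
We claim that $z^k$ is above the roots of $Q_k$, and that $\mu^j_{Q_k}(z^k)\ge1+\gamma$ for all $j>k$.

For $k=0$ this is Proposition \ref{prop:point}, as $Q_0=p_{[n]}$ has nonnegative coefficients. Assume the claim for some $k<n$, and let $i=k+1$. Write $Q_k=\T_if$, where $f$ is obtained from $p$ by applying the operators in all the other variables. The polynomial $f$ is real stable by Lemma \ref{lem:Tstable}. It has degree $r$ in $z_i$, because $p$ contains the monomial $(z_1\cdots z_n)^r$. Moreover, $Q_{k+1}=\partial_i^{\,r-1}f$. By Lemma \ref{lem:hard}, $z^{k+1}$ is above the roots of $Q_{k+1}$, and no $\Phi^j$ with $j\neq i$ has increased. For $j>k+1$ the coordinate $z_j=1/w_j$ is positive and unchanged, so $\mu^j$ has not decreased. This proves the claim.

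Each of the $r$ factors of $p$ is affine in every variable. So the product rule gives
\[
Q_n(t\1)=((r-1)!)^n\sum_{(I_1,\dots,I_r)}\ \prod_{c=1}^r\det(t\bI+H_{I_c}).
\]
By the claim for $k=n$, this polynomial has no roots in $[-\ve,\infty)$. Theorem \ref{thm:LR}, applied to $M=-H$, gives a partition with $H_{I_c}\succeq\ve\bI$ for every $c$. This completes the proof of Theorem \ref{thm:tech}. \qed

\section{Polynomial bounds in the Rado--Horn theorem}\label{sec:poly}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Apply Theorem \ref{thm:tech} with $\psi_i=v_i$, $\omega\equiv1$ and $K=n$. The first condition in \eqref{weight} is the Bessel inequality for the vector $v_i$.
\end{proof}

For Theorem \ref{thm:lower} we stack layers of small planar configurations. Each layer loses a constant factor, while the sizes of the layers change geometrically. Propagating a small local obstruction through many levels is also the idea behind the counterexamples to the Bilu--Linial conjecture in \cite{Be, Xu}, although the construction here is different.

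We use concentration of Haar measure \cite[Chapter 5]{Me}. There is an absolute constant $c_1>0$ such that every function $F:U(N)\to\R$ that is $\sigma$-Lipschitz for the Hilbert--Schmidt norm satisfies
\begin{equation}\label{haar}
\mathbb P(|F-\mathbb EF|>t)\le2\exp(-c_1Nt^2/\sigma^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $B_0$ with $r-\frac1{2r+1}<B_0<B$. Put $\ell=2r-1$ and $\zeta=e^{2\pi i/\ell}$. Define positive numbers $a,b,\theta,q$ by
\[
a^2=\frac{B_0}{\ell},\qquad b^2=1-a^2,\qquad \theta^2=\frac{2B_0-\ell}{B_0},\qquad
q=\frac{b^2}{a^2\theta^2}=\frac{\ell-B_0}{2B_0-\ell}.
\]
The choice of $B_0$ gives $\theta<1$ and $1<q<r$. Put $\rho=q/r<1$. Fix an integer $T\ge4$ with $B_0/(1-2/T)\le B$. Constants below depend only on $r$, $B_0$ and $T$.

Let $m$ be a large integer, and define $\xi$ and $\nu$ by
\[
\xi=\frac{\rho^{rm}}{r(2q^m)^{r-1}}=m\nu q^m .
\]
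Let $M=\lceil C_1^m\rceil$, with a constant $C_1$ to be chosen. For $0\le k\le m$, let $N_k=MT^{m-k}$ and $E_k=\C^{N_k}$. We work in $E_0\oplus\dots\oplus E_m$.

\smallskip\noindent\emph{Step 1: the vectors.}
Let $U_k:E_k\to E_{k-1}$, $1\le k\le m$, be isometries, to be chosen in Step 2. On $E_k$ define $G_k=\bI-(1-\theta)U_{k+1}U_{k+1}^*$ for $1\le k<m$, and $G_m=\bI$. Each standard basis vector $e$ of $E_k$, $k\ge1$, gives $\ell$ vectors in \emph{layer} $k$:
\[
v_{e,j}=aG_ke+b\zeta^jU_ke,\qquad j=1,\dots,\ell .
\]
Since $\sum_j\zeta^j=0$, the frame operator of all these vectors is block diagonal. On $E_k$ with $1\le k<m$ it equals
\[
B_0G_k^2+(\ell-B_0)U_{k+1}U_{k+1}^*=B_0\bI .
\]
On $E_m$ it equals $B_0\bI$, and on $E_0$ it is at most $(\ell-B_0)\bI\preceq B_0\bI$. So the family has Bessel bound $B_0$. For $k<m$ we have $1-\|U_{k+1}^*e\|^2\le\|v_{e,j}\|^2\le1$, and the vectors in layer $m$ have norm $1$.

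\smallskip\noindent\emph{Step 2: the isometries.}
Given diagonal matrices $D_k$ on $E_k$ with entries in $\{0,\zeta,\dots,\zeta^\ell\}$, define maps $X_k:E_k\to E_0$ by
\[
X_1=U_1,\qquad X_{k+1}=-\sqrt q\,X_kD_kU_{k+1}.
\]
Put $R_k=X_k^*X_k$, so that $\|R_k\|\le q^{k-1}$. We choose the $U_k$ so that the following hold for $1\le k<m$:
\begin{enumerate}[(a)]
\item $\|U_{k+1}^*e\|^2\le2/T$ for all basis vectors $e$ of $E_k$;
\item for all choices of $D_1,\dots,D_k$ and all diagonal projections $\Pi$ on $E_{k+1}$,
\[
\frac{\Tr(\Pi R_{k+1})}{N_{k+1}}\le q\,\frac{\Tr\Pi}{N_{k+1}}\cdot\frac{\Tr(D_k^*R_kD_k)}{N_k}+\nu q^k .
\]
\end{enumerate}
To do so, let $U_{k+1}$ consist of the first $N_{k+1}$ columns of a Haar unitary on $E_k$, independently for different $k$.

The function in (a) is $2$-Lipschitz and has mean $1/T$. For (b), condition on $U_1,\dots,U_k$ and note that $R_{k+1}=qU_{k+1}^*D_k^*R_kD_kU_{k+1}$. The left side of (b) is then $2q^kN_{k+1}^{-1/2}$-Lipschitz, and its mean is the first term on the right. By \eqref{haar}, one instance of (a) fails with probability at most $2\exp(-c_1M/(4T^2))$. One instance of (b) fails with probability at most $2\exp(-c_1\nu^2M^2/4)$.

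There are at most $2N_1$ instances of (a) and at most $m(2r)^{2N_1}$ instances of (b). We have $N_1\le MT^m$, and $1/\nu$ is at most exponential in $m$. So for a suitable $C_1$ and all large $m$, a union bound shows that (a) and (b) can be achieved together.

By (a), the normalized vectors have Bessel bound $B$, and normalizing changes lower Riesz bounds by a factor of at most $2$. The number of vectors is at most $C_2^m$. It remains to prove the following: if the $v_{e,j}$ are partitioned into $r$ classes, each with lower Riesz bound $\lambda>0$, then $\lambda\le C\rho^m$. The theorem then follows by taking $m=\lfloor\log n/\log C_2\rfloor$ and adding an orthonormal set, orthogonal to all the $E_k$, to reach exactly $n$ vectors. Small $n$ are covered by enlarging $C_0$.

\smallskip\noindent\emph{Step 3: almost dependent vectors.}
For fixed $e$, the $2r-1$ vectors $v_{e,j}$ lie in a plane. So one class contains exactly one of them, and every other class contains two. For a class $c$, let $D_k^c$ have entry $\zeta^j$ at $e$ if $v_{e,j}$ is the only one in class $c$, and entry $0$ otherwise. Let $p^c_k$ be the proportion of nonzero diagonal entries of $D_k^c$. Then $\sum_cp_k^c=1$. Let $X_k^c$ and $R_k^c$ be the corresponding matrices from Step 2.

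We claim that the range of $U_k-X_k^c$ lies in the span of the vectors of class $c$ in layers below $k$. This is trivial for $k=1$. Modulo the vectors of class $c$ in layer $k$, we have $G_ke\equiv-(b/a)U_kD_k^ce$ for every $e$. Since $G_kU_{k+1}=\theta U_{k+1}$, it follows that
\[
U_{k+1}\equiv-\sqrt q\,U_kD_k^cU_{k+1}\equiv X^c_{k+1}
\]
modulo the vectors of class $c$ in layers up to $k$. This proves the claim.

Suppose that class $c$ contains two vectors $v_{e,j}$ and $v_{e,j'}$ of layer $k$. By the claim, $v_{e,j}-v_{e,j'}$ differs from $b(\zeta^j-\zeta^{j'})X_k^ce$ by a combination of lower vectors of class $c$. Hence $2\lambda\le4\|X_k^ce\|^2$. Averaging over $e$ gives
\[
(1-p_k^c)\lambda\le2\Tr(R_k^c)/N_k .
\]

Apply (b) with $\Pi=(D^c_{k+1})^*D^c_{k+1}$. By induction on $k$,
\[
\Tr\big((D_k^c)^*R_k^cD_k^c\big)/N_k\le q^{k-1}(p_1^c\cdots p_k^c+k\nu).
\]
Now apply (b) with $\Pi=\bI$. We conclude that, for all $c$ and $k\le m$,
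\begin{equation}\label{layer}
(1-p_k^c)\lambda\le2(s_k^c+\xi),\qquad\text{where } s_k^c=q^{k-1}p_1^c\cdots p_{k-1}^c .
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Put $t_c=s^c_{m-1}+\xi$. The inequality of arithmetic and geometric means gives $\prod_cs_{m-1}^c\le\rho^{r(m-2)}$. By the choice of $\xi$,
\[
\prod_ct_c\le\rho^{r(m-2)}+r\xi(2q^m)^{r-1}\le2\rho^{r(m-2)} .
\]
There is a class $c^*$ such that $p^c_{m-1}\le1/2$ for all $c\ne c^*$. For these classes, $t_c\ge\lambda/4$ by \eqref{layer}.

Choose a class $c$ with $p_m^c\le1/2$, and then a class $c'\ne c$ with $c^*\in\{c,c'\}$. By \eqref{layer}, $p^c_{m-1}\le1-p^{c'}_{m-1}\le2t_{c'}/\lambda$. Using \eqref{layer} once more, in layer $m$, we obtain
\[
\frac\lambda4\le q\,s^c_{m-1}p^c_{m-1}+\xi\le\frac{2q}{\lambda}\,t_ct_{c'}+\xi
\le\frac{4q}{\lambda}\Big(\frac4\lambda\Big)^{r-2}\rho^{r(m-2)}+\xi .
\]
Since $\xi\le\rho^m$, this yields $\lambda\le C\rho^m$.
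\end{proof}

\section{Optimal bounds for localized frames}\label{sec:local}

The constant $K$ in Theorem \ref{thm:tech} does not depend on $n$ if the weights can be taken to grow away from $x$. This gives the following result, which needs only a finite order of decay.

\begin{theorem}\label{thm:filter}
Let $(I,d)$ be a countable metric space and let $B<r$. Let $v_i,\psi_i$, $i\in I$, satisfy
\[
\lan v_i,\psi_i\ran=1,\qquad\|\psi_i\|\le A,\qquad\sum_{j\in I}|\lan v_j,\psi_i\ran|^2\le B\qquad\text{for all } i.
\]
Put $\delta=(1-B/r)/2$ and $\kappa=\kappa(r,\delta)$. Assume one of the following:
\begin{enumerate}[(i)]
\item Balls of radius $R$ have at most $C(1+R)^D$ points, and
\[
S=\sup_i\sum_j(1+d(i,j))^{\kappa(D+1)}|\lan v_j,\psi_i\ran|^2<\infty .
\]
\item $\sup_i\sum_je^{-td(i,j)}<\infty$ for every $t>0$, and for some $t_0>0$,
\[
S=\sup_i\sum_je^{t_0d(i,j)}|\lan v_j,\psi_i\ran|^2<\infty .
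\]
\end{enumerate}
Then $I$ has a partition $\{I_1,\dots,I_r\}$ such that each $\{v_i\}_{i\in I_c}$ has a positive lower Riesz bound. The bound depends only on $r$, $B$, $A$ and the constants in (i) or (ii).
\end{theorem}

\begin{proof}
Let $R=\max(1,S/(\delta r))$. In case (i), put $\alpha=\kappa(D+1)$ and $\omega^x_j=(1+d(x,j)/R)^\alpha$. By the triangle inequality and convexity,
\[
\frac{\omega^x_j}{\omega^x_i}\le\Big(1+\frac{d(i,j)}R\Big)^\alpha\le1+\frac{(1+d(i,j))^\alpha}{R}.
\]
In case (ii), put $\omega^x_j=e^{t_0d(x,j)/R}$. Then likewise $\omega_j^x/\omega_i^x\le1+e^{t_0d(i,j)}/R$. In both cases,
\[
\sum_j\omega^x_j|\lan v_j,\psi_i\ran|^2\le(B+S/R)\,\omega_i^x\le(1-\delta)r\,\omega_i^x .
\]
The growth assumption shows that $K=\sup_x\sum_j(\omega_j^x)^{-1/\kappa}$ is finite.

Both conditions in \eqref{weight} pass to finite subsets of $I$. So, by Theorem \ref{thm:tech}, every finite subset has a partition with lower Riesz bound $A^{-2}(eK)^{-\kappa}$. Compactness of $[r]^I$ gives a partition of $I$ with the same bound.
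\end{proof}

Part (ii) of Theorem \ref{thm:local} follows by taking $\psi_i=v_i$. For part (i) we pass to the Naimark complement, as in \cite{BCMS}. The argument works for any number of parts, and part (i) is the case $r=2$.

\begin{corollary}\label{cor:weaver}
Let $\eta>r/(r-1)$. Let $\{\phi_i\}_{i\in I}$ have Bessel bound $\eta$, with $\|\phi_i\|\le1$ for all $i$.
\begin{enumerate}[(i)]
\item If the family is rapidly localized, then it splits into $r$ families with Bessel bounds strictly less than $\eta$.
\item If $|I|=n$, then it splits into $r$ families with Bessel bound $\eta\,(1-r^{-1}(en)^{-\kappa})$, where $\kappa=\kappa(r,\delta)$ and $\delta=1-\frac{\eta}{r(\eta-1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $G$ be the Gram operator of $\{\phi_i\}$ on $\ell^2(I)$. Put $H=\bI-G/\eta$ and $B=\eta/(\eta-1)<r$. Then $0\preceq H\preceq\bI$ and $H_{ii}\ge1/B$. Let $v_i=H^{1/2}e_i$ and $\psi_i=v_i/H_{ii}$. Then $\lan v_i,\psi_i\ran=1$, $\|\psi_i\|^2\le B$, and
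\[
\sum_j|\lan v_j,\psi_i\ran|^2=\frac{(H^2)_{ii}}{H_{ii}^2}\le\frac1{H_{ii}}\le B .
\]
For $j\ne i$ we have $|\lan v_j,\psi_i\ran|\le(B/\eta)|\lan\phi_j,\phi_i\ran|$. Apply Theorem \ref{thm:filter} in case (i), and Theorem \ref{thm:tech} with $\omega\equiv1$ in case (ii). If $\{v_i\}_{i\in I_c}$ has lower Riesz bound $\lambda$, then $G_{I_c}\preceq\eta(1-\lambda)\bI$. This says that $\{\phi_i\}_{i\in I_c}$ has Bessel bound $\eta(1-\lambda)$.
\end{proof}

\subsection{Gabor and Fourier frames}
We finish with the two classical examples. In both, $\Gamma$ is an arbitrary countable set with the Euclidean metric.

\begin{corollary}
Let $g$ be a Schwartz function on $\R^m$ with $\|g\|_2=1$, and let $\Gamma\subset\R^{2m}$. If the Gabor system $\{e^{2\pi i\xi\cdot t}g(t-x)\}_{(x,\xi)\in\Gamma}$ has Bessel bound $B$, then it is a union of $\lfloor B\rfloor+1$ Riesz sequences.
\end{corollary}

\begin{proof}
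The modulus of the inner product of the elements indexed by $\lambda,\lambda'\in\Gamma$ is $|V(\lambda-\lambda')|$, where $V$ is the short-time Fourier transform of $g$ with window $g$. This is a Schwartz function with $V(0)=1$. Since $|V|\ge1/2$ near the origin, the Bessel inequality shows that every ball of a fixed small radius contains at most $4B$ points of $\Gamma$. So the system is rapidly localized, and Theorem \ref{thm:local} applies.
\end{proof}

For exponentials the Gram matrix decays slowly, and here the freedom to choose $\psi_i\neq v_i$ is used.

\begin{corollary}
Let $E\subset\R^m$ have finite positive measure and differ from its interior by a null set. Let $\Gamma\subset\R^m$. If $\{|E|^{-1/2}e^{2\pi i\lambda\cdot t}\}_{\lambda\in\Gamma}$ has Bessel bound $B$ in $L^2(E)$, then it is a union of $\lfloor B\rfloor+1$ Riesz sequences.
\end{corollary}

\begin{proof}
Denote these unit vectors by $v_\lambda$, and let $r=\lfloor B\rfloor+1$. The Fourier transform of the indicator of $E$ is continuous. So, as in the previous proof, $\Gamma$ has polynomial growth. Choose a smooth function $0\le\chi\le1$, compactly supported in the interior of $E$, such that $B|E|/\int\chi<r$. Put $\psi_\lambda=(|E|/\int\chi)\,\chi v_\lambda$. Then $\lan v_\lambda,\psi_\lambda\ran=1$ and $\|\psi_\lambda\|^2\le|E|/\int\chi$. Hence
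\[
\sum_{\lambda'\in\Gamma}|\lan v_{\lambda'},\psi_\lambda\ran|^2\le\frac{B|E|}{\int\chi}<r .
\]
Moreover, $|\lan v_{\lambda'},\psi_\lambda\ran|=|\hat\chi(\lambda-\lambda')|/\int\chi$ decays faster than any power of $|\lambda-\lambda'|$. Theorem \ref{thm:filter}(i) completes the proof.
\end{proof}

\end{document}
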